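\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\colim}{colim}
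\DeclareMathOperator{\hocolim}{hocolim}

\title[Denominators in local formulae]{The growth of denominators in local formulae for Pontryagin classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial in the rational Pontryagin classes of a triangulated manifold is dual to a simplicial cycle in which the coefficient of each simplex depends only on its link. Gaifullin showed that on links with at most $l$ vertices the denominators of these coefficients can be taken to divide a constant multiple of $(l+1)!$, and that for $p_1$ they grow at least exponentially. We determine the true order of growth. For the Hirzebruch class $L_k$, and for every class of degree $4k$ in which $p_1^k$ occurs, the smallest possible common denominator is $\exp\bigl((1+\frac12+\dots+\frac1{2k-1}+o(1))\,l\bigr)$. No class of degree $4k$ has a larger rate.
\end{abstract}

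\maketitle
\tableofcontents

\section{Introduction}

The Pontryagin classes of a Riemannian manifold are represented by differential forms which can be computed locally from the metric. It is a classical problem to find equally local representatives when the manifold is given by a triangulation. For the Stiefel--Whitney classes this was done by Whitney \cite{Whitney,HT}. For the Pontryagin classes there are formulae of Gabrielov--Gelfand--Losik, Cheeger, Gelfand--MacPherson, and Gaifullin \cite{GGL,Cheeger,GM,Gai04}; see \cite{Gai05} for a survey.

Let $F\in\Q[p_1,p_2,\dots]$ be homogeneous of degree $n=4k>0$, where $p_i$ has degree $4i$. A \emph{local formula} for $F$ is a rational valued function $f$ on isomorphism classes of oriented triangulated $(n-1)$-spheres, changing sign with the orientation, such that for every closed oriented combinatorial manifold $K$ the chain
\[
 f_\sharp(K)=\sum_{\operatorname{codim}\Delta=n} f(\lk\Delta)\,\Delta
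\]
is a cycle Poincar\'e dual to $F(K)$. Levitt and Rourke proved that such functions exist when the dimension of $K$ is fixed \cite{LR}. Gaifullin proved that one function serves in all dimensions, and that it is unique up to a coboundary \cite{Gai04}.

Although Pontryagin numbers have bounded denominators, the values of a local formula need not. Write $\den_l(f)$ for the least common denominator of the values of $f$ on spheres with at most $l$ vertices, and put
\[
 D_l(F)=\min\{\den_l(f) : f\text{ is a local formula for }F\}.
\]
The study of these denominators was begun by Gaifullin, who proved two estimates \cite[Propositions 3.16 and 3.17]{Gai04}. First, every $F$ has a local formula for which $\den_l(f)$ divides a constant multiple of $(l+1)!$. Second, for any local formula for $p_1$ and any even $l\geq 10$, the number $\den_l(f)$ is divisible by $\lcm(1,\dots,l-3)$. Even for $p_1$, this leaves a gap between exponential and factorial growth. In this paper we close the gap, and find the best rate valid for all classes of a given degree.

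Let $d(F)$ be the largest number of factors in a monomial of $F$. Thus $1\leq d(F)\leq k$, and $d(F)=k$ exactly when $p_1^k$ occurs in $F$. Let $h_r=1+\frac12+\dots+\frac1r$.

\begin{thm}[Theorem \ref{thm:rate}]\label{intro:rate}
Let $F\neq 0$ have degree $4k$ and let $d=d(F)$. Then
\[
 h_{2d-1}\leq\liminf_{l\to\infty}\frac{\log D_l(F)}{l}\leq\limsup_{l\to\infty}\frac{\log D_l(F)}{l}\leq h_{2k-1}.
\]
In particular, if $p_1^k$ occurs in $F$, then $\log D_l(F)\sim h_{2k-1}\,l$.
\end{thm}

The last statement covers the Hirzebruch classes, and so the signature in every dimension $4k$. For the classes in the remaining hyperplane, such as $p_k$ with $k\geq2$, we prove that the growth is exponential but do not determine its rate.

The theorem is proved one prime at a time. A prime $p>\sqrt l$ divides $l!$ exactly $\lfloor l/p\rfloor$ times. We show that at most $2k-1$ of these factors are ever needed.

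\begin{thm}[Theorem \ref{thm:upper}]\label{intro:upper}
For all but finitely many primes $p$, and all $l<p^2$, the number $D_l(F)$ is not divisible by $p^{2k}$.
\end{thm}

On the other hand, each of the first $2d-1$ factors is needed almost as soon as the factorial bound allows it.

\begin{thm}[Theorem \ref{thm:lower}]\label{intro:lower}
For $F\neq0$ there are positive integers $a$ and $C$ such that $q^j$ divides $aD_l(F)$ whenever $q\geq3$, $1\leq j\leq 2d(F)-1$, and $l\geq jq+C$.
\end{thm}

The formula which attains $D_l(F)$ may depend on $l$. We also construct a single formula whose denominators grow exponentially, though with a larger rate.

\begin{prop}[Proposition \ref{prop:single}]
Every $F$ of degree $n$ has a local formula $f$ such that $\den_l(f)$ divides a constant multiple of $\lcm(1,\dots,l)^{n(n+1)/2}$.
\end{prop}

Denominators come from automorphisms of spheres. Stars of simplices form a category whose classifying space carries a tangent bundle, and there a fixed multiple of $F$ is integral. This is a variant, without orderings, of the construction of Levitt and Rourke \cite{LR}. To obtain a local formula one must pass to isomorphism classes. For Theorem \ref{intro:upper} we bound the cost of this passage using a filtration on the homology of elementary abelian groups. Smith theory limits the number of graded pieces which contribute, and Cartan's homotopy formula shows that each costs one factor of $p$. For Theorem \ref{intro:lower} we build a family of spheres with few vertices over a weighted projective space. The use of polygons to model circle bundles appears in work of Kontsevich and of Mn\"ev--Sharygin \cite{Kontsevich,MnevSharygin}.

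\subsection{Organization}
Section \ref{sec:background} collects the facts we need about local formulae, simple cells, and group actions. In Section \ref{sec:stars} we define the category of stars and interpret local formulae in its cohomology. The upper bound is proved in Section \ref{sec:upper}, and the lower bound in Section \ref{sec:lower}. Section \ref{sec:rate} combines them.

\section{Background}\label{sec:background}

Throughout, $F$ is a nonzero polynomial of degree $n=4k>0$, and $v_p$ is the $p$-adic valuation.

\subsection{Local formulae}
A combinatorial sphere is a simplicial complex PL homeomorphic to the boundary of a simplex. We include the empty sphere, of dimension $-1$.

\begin{defn}[\cite{Gai04}]
For $e\geq1$, let $\cT_e$ be the abelian group generated by the isomorphism classes of oriented combinatorial $(e-1)$-spheres, with relations $\langle -L\rangle=-\langle L\rangle$. Let $\cT_0=\Z$. These groups form a chain complex $\cT$ with $\partial\langle L\rangle=\sum_v\langle\lk v\rangle$, the sum being over the vertices of $L$. We write $\cT^l$ for the subcomplex generated by spheres with at most $l$ vertices.
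\end{defn}

Each $\cT_e$ is a sum of copies of $\Z$ and $\Z/2$. We regard local formulae as homomorphisms $\cT_n\to\Q$.

\begin{thm}[{Gaifullin \cite{Gai04}; see also \cite[Section 4]{Gai10}}]\label{thm:Gaifullin}
\leavevmode
\begin{enumerate}
\item The local formulae for $F$ are the cocycles in a single class of $H^n(\Hom(\cT,\Q))$.
\item Let $m\geq n$ and $f\colon\cT_n\to\Q$. If $f_\sharp(K)$ is a cycle dual to $F(K)$ for all closed oriented combinatorial $m$-manifolds $K$, then $f$ is a local formula for $F$.
\item There are a local formula $f$ for $F$ and an integer $b_0\neq0$ such that $\den_l(f)$ divides $b_0\,(l+1)!$ for all $l\geq n$.
\end{enumerate}
\end{thm}

By (1), all local formulae for $F$ take the same value on a cycle $\xi\in\cT_n$. We denote it by $F(\xi)$.

\begin{lem}\label{lem:cycles}
Let $D$ be the least common denominator of the numbers $F(\xi)$, for $\xi$ a cycle in $\cT^l_n$. Then $D$ divides $\den_l(f)$ for every local formula $f$ for $F$, and $D_l(F)$ is $D$ or $2D$.
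\end{lem}

\begin{proof}
The first claim is clear. The quotient of $\cT_n^l$ by its cycles embeds in $\cT^l_{n-1}$, so it is finitely generated and its torsion is killed by $2$. Hence $F$ extends from these cycles to a homomorphism $\cT^l_n\to\frac1{2D}\Z$. Combine this with $F$ on all cycles of $\cT_n$, and extend the result to $f\colon\cT_n\to\Q$. Then $f$ differs from a local formula by a homomorphism vanishing on cycles, which is a coboundary. So $f$ is a local formula, and $\den_l(f)$ divides $2D$.
\end{proof}

\subsection{Simple cells}
A \emph{simple cell} is a PL ball $Q$ whose boundary is covered by finitely many \emph{facets}, such that each nonempty intersection of $r$ facets is a PL ball of codimension $r$ in $Q$ whose boundary is the union of the smaller intersections. These intersections and $Q$ itself are the \emph{faces} of $Q$, and they form a regular cell complex. The nerve of the facets is a combinatorial sphere, since its barycentric subdivision triangulates $\partial Q$.

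Conversely, for a simplicial complex $L$ with vertex set $V$, let $\R_+L\subset[0,\infty)^V$ consist of the vectors whose support is a simplex of $L$ or is empty. If $L$ is a combinatorial sphere, then
\[
 Q(L)=\{x\in\R_+L : x_v\leq1\text{ for all }v\}
\]
is a simple cell with facets $\{x_v=1\}$ and nerve $L$. The face corresponding to $\tau\in L$ is $Q(\lk\tau)$.

We attach external collars to a simple cell by setting
\[
 \widehat Q=\{(x,u)\in Q\times[0,\infty)^{\{\text{facets}\}} : u_G=0\text{ unless }x\in G\}.
\]
The map $(x,u)\mapsto x+u$ identifies $\widehat Q(L)$ with $\R_+L$, which is homeomorphic to Euclidean space.

\subsection{Two results from topology}
We use rational Pontryagin classes of topological microbundles \cite{Milnor,KS}. They agree with the usual classes for vector bundles and PL manifolds, and $H_n(B\mathrm{Top};\Z)$ is finitely generated. We may therefore fix an integer $b>0$ such that $bF$ is the image of a class in $H^n(B\mathrm{Top};\Z)$.

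The second result is a standard consequence of Smith theory and Borel's formula.

\begin{prop}[{\cite{Smith}, \cite[Chapter XIII]{Borel}}]\label{prop:Smith}
If $p$ is odd and $(\Z/p)^r$ acts faithfully and simplicially on an $(e-1)$-sphere, then $2r\leq e$.
\end{prop}

\section{The category of stars}\label{sec:stars}

In this section we identify local formulae with characteristic classes of a bundle over the classifying space of a category.

\begin{defn}
Fix $m\geq n$. An object of $\cS_m$ is a pair $X=(\Delta,L)$, where $\Delta$ is a nonempty finite set, $L$ is a combinatorial sphere, and $|\Delta|+\dim L=m$. A morphism $(\Delta',L')\to(\Delta,L)$ consists of a possibly empty simplex $\tau\in L$, an isomorphism $L'\cong\lk\tau$, and a bijection $\Delta'\cong\Delta\sqcup\tau$. We write $\cS^l_m$ for the full subcategory on which $L$ has at most $l$ vertices.
\end{defn}

Put $U(\Delta,L)=(0,\infty)^\Delta\times\widehat Q(L)$. A morphism induces an open embedding of these manifolds: it includes $Q(L')$ as a face of $Q(L)$, and uses the coordinates indexed by $\tau$ as collar coordinates. Thus the tangent microbundles of the $U(X)$ assemble into a microbundle $\ft$ on
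\[
 \hocolim U\simeq B\cS_m.
\]

\begin{exmp}\label{ex:manifold}
Let $K$ be a closed combinatorial $m$-manifold, and let $\Pi(K)$ be the poset of its nonempty simplices under reverse inclusion. There is a functor $\Pi(K)\to\cS_m$ sending $\Delta$ to $(\Delta,\lk\Delta)$. The maps
\[
 U(\Delta,\lk\Delta)\to\R_+K\setminus\{0\}\cong|K|\times\R,\qquad (s,x,u)\mapsto(1+s,\,x+u),
\]
are compatible open embeddings. The induced map $B\Pi(K)\to|K|$ is carried by open stars, so it is homotopic to the usual homeomorphism. Hence $\ft$ pulls back to the stable tangent microbundle of $K$.
\end{exmp}

Let $\cC(\Delta,L)$ be the cellular chain complex of $Q(L)$. As a complex of functors on $\cS_m$, it is a resolution of the constant functor $\Z$. We have
\[
 \cC_e=\bigoplus_X\Z[\Hom(X,-)]\otimes_{\Aut(X)}\Z^{\mathrm{or}},
\]
where $X$ runs over the isomorphism classes with $\dim L=e-1$, and $\Z^{\mathrm{or}}$ is the orientation character of $L$. It follows that $\colim\cC$ is the truncation $\cT_{\leq m}$, and that $\cC\otimes\Q$ is a projective resolution of $\Q$.

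Let $\cP$ be a projective resolution of $\Z$, so that $\colim\cP$ computes the homology of $B\cS_m$. The comparison map $\cP\to\cC$ induces
\[
 \kappa\colon\colim\cP\to\cT_{\leq m},
\]
which is a rational homotopy equivalence.

\begin{rem}\label{rem:vanishing}
The same construction applies to $\cS^l_m$. An integral $n$-cocycle $g$ on $\cT^l$ is a chain map $\cC\to\Z[n]$, and so gives a class $\kappa^*g\in H^n(B\cS^l_m;\Z)$. This class pulls back to zero along any functor whose values all have $\dim Q(L)<n$, because $\cC_n$ pulls back to zero.
\end{rem}

\begin{prop}\label{prop:tangent}
A rational $n$-cocycle $f$ on $\cT_{\leq m}$ is a local formula for $F$ if and only if $\kappa^*f=F(\ft)$ in $H^n(B\cS_m;\Q)$.
\end{prop}

\begin{proof}
Suppose that $\kappa^*f=F(\ft)$, and pull back to $\Pi(K)$ for a closed oriented $m$-manifold $K$. There $\cC$ becomes a projective resolution whose colimit is the complex of dual cells of $K$. So $\kappa^*f$ pulls back to the class of the cochain with value $f(\lk\Delta)$ on the cell dual to $\Delta$. This cochain is Poincar\'e dual to $f_\sharp(K)$, and by Example \ref{ex:manifold} it represents $F(K)$. By Theorem \ref{thm:Gaifullin}(2), $f$ is a local formula for $F$. Some such $f$ exists, since $\kappa$ is a rational equivalence. The converse now follows from Theorem \ref{thm:Gaifullin}(1).
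\end{proof}

\begin{cor}\label{cor:integral}
If $A\subset\Q$ is a subring and $\eta\in H_n(B\cS_n;A)$, then $bF(\kappa\eta)\in A$.
\end{cor}

Averaging over automorphisms, in place of orderings, gives a first exponential bound.

\begin{prop}\label{prop:single}
There is a local formula $f$ for $F$ such that, for all $l$, the number $\den_l(f)$ divides
\[
 b\,((n+1)!)^{n+1}\,\lcm(1,\dots,l)^{n(n+1)/2}.
\]
\end{prop}

\begin{proof}
Write $\lambda_l=\lcm(1,\dots,l)$. Let $X=(\Delta,L)\in\cS_n^l$ with $\dim L=e-1$. An automorphism of $L$ which fixes the $e$ vertices of a maximal simplex is the identity. Applying the orbit--stabilizer formula to these vertices in turn shows that $|\Aut(X)|$ divides $(n+1)!\,\lambda_l^e$.

We construct a chain map $s\colon\cC\to\cP\otimes\Q$ over the augmentations by induction on $e$, so that on $\cS_n^l$ its denominators in degree $e$ divide $\prod_{i=0}^e(n+1)!\,\lambda_l^i$. For each isomorphism class $X$, the value of $s$ on the boundary of the top cell of $Q(L)$ is already defined. Since $\cP(X)$ is acyclic over $\Z$, this value bounds a chain with the same denominator. When $e=0$ we take a chain of augmentation $1$. Average the chain over $\Aut(X)$, using the orientation character, and let the result be the value of $s$ on the top cell.

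Now let $c$ be an integral cocycle on $\colim\cP$ representing $bF(\ft)$. By Proposition \ref{prop:tangent}, $f=b^{-1}c\circ s$ is a local formula for $F$.
\end{proof}

\section{Labelled spheres and the upper bound}\label{sec:upper}

The purpose of this section is to prove Theorem \ref{intro:upper}. Fix a prime $p>n+1$ which does not divide $b$, let $l<p^2$, and put $A=\Z_{(p)}$.

\subsection{Reduction to an elementary abelian group}
Let $M$ be the complex of $A$-modules generated in degrees $e\leq n$ by the oriented $(e-1)$-spheres whose vertex set is contained in $\{1,\dots,l\}$. We impose $\langle-L\rangle=-\langle L\rangle$ and use the same differential $\partial$ as before, but we do not identify isomorphic spheres. The symmetric group $\Sigma_l$ acts on $M$, with coinvariants $\cT^l_{\leq n}\otimes A$.

Choose $\lfloor l/p\rfloor$ disjoint blocks of $p$ labels, and let $g_i$ be a $p$-cycle on the $i$th block. These elements generate a Sylow $p$-subgroup $P\leq\Sigma_l$. By transfer, every cycle of $\cT_n^l\otimes A$ lifts to a cycle in the coinvariants $M_P$.

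For a set $J$ of blocks, let $M^J$ be the span of the spheres which meet exactly the blocks in $J$. Let $P_J$ be generated by the $g_i$ with $i\in J$, and let $W^J$ be the tensor product of the periodic resolutions of its cyclic factors. For $J'\subset J$, the augmentations give chain maps $W^J\to W^{J'}$.

\begin{defn}
Let
\[
 \cE=\bigoplus_J W^J\otimes_{P_J}M^J.
\]
Its differential is the sum, with the usual signs, of the differentials of the $W^J$ and the tensor products of $W^J\to W^{J'}$ with the components $M^J\to M^{J'}$ of $\partial$. The augmentations give a chain map $\cE\to M_P$.
\end{defn}

\begin{lem}\label{lem:factor}
The function $F$ takes values in $A$ on the image of $H_n(\cE)\to H_n(\cT_{\leq n}\otimes A)$.
\end{lem}

\begin{proof}
For $X=(\Delta,L)\in\cS_n$, let $\widetilde M(X)$ be generated by the oriented faces $Q(\lk\tau)$ of $Q(L)$, each equipped with an injective labelling of the vertices of $\lk\tau$ by $\{1,\dots,l\}$. This is a complex of functors with a $\Sigma_l$-action. It has colimit $M$, and it maps to $\cC\otimes A$ by forgetting labels. In each degree it is a sum, over labelled spheres $L'$, of the functors
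\[
 A[\Hom((\Delta',L'),-)]_{\Aut(\Delta')}.
\]
These are projective, because $|\Delta'|\leq n+1<p$.

Form $\widetilde\cE$ from $\widetilde M$ as $\cE$ was formed from $M$. It is a complex of projective functors with colimit $\cE$, and it maps to $\cC\otimes A$. This map lifts, up to homotopy, through the quasi-isomorphism $\cP\otimes A\to\cC\otimes A$. On taking colimits we see that the map in the statement factors through $\kappa$. Now apply Corollary \ref{cor:integral}.
\end{proof}

\subsection{The weight filtration}
We write the summands of $\cE$ as
\[
 W^J\otimes_{P_J}M^J=\Gamma[x_i: i\in J]\otimes K^J,\qquad K^J=\Lambda[\theta_i : i\in J]\otimes M^J,
\]
with divided power variables $x_i$ of degree $2$ and exterior variables $\theta_i$ of degree $1$. Let $\iota_i$ be the contraction dual to $\theta_i$, and let $N_i=1+g_i+\dots+g_i^{p-1}$. The differential coming from $W^J$ is $\delta+\beta$, where
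\[
 \delta=\sum_i(g_i-1)\iota_i,\qquad \beta=\sum_i\frac{\partial}{\partial x_i}\,N_i\theta_i.
\]
The map $W^J\to W^{J'}$ kills the variables with $i\notin J'$.

Grade $K^J$ by exterior degree. With the differential $\delta$, it is the Koszul complex computing $H_*(\Z^J;M^J)$, where $\Z^J$ acts through $P_J$. Let $K^J_{\geq c}$ consist of everything in exterior degree greater than $c$, together with the $\delta$-cycles in exterior degree $c$. Let $\Gamma^u$ denote divided powers of total exponent $u$, and define
\[
 \Fil^w=\bigoplus_J\bigoplus_{u\geq0}\Gamma^u\otimes K^J_{\geq w-u}.
\]
The operators $N_i\theta_i$ anticommute with $\delta$ and raise exterior degree by one, while the maps $K^J\to K^{J'}$ commute with $\delta$. So the $\Fil^w$ form a decreasing filtration of $\cE=\Fil^0$ by subcomplexes. Note that $\Fil^w$ vanishes in degrees below $w$.

The projections $K^J_{\geq c}/K^J_{\geq c+1}\to H_c(K^J,\delta)$ are quasi-isomorphisms for $\delta$, and they are compatible with the other two differentials. They therefore give a quasi-isomorphism
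\[
 \Fil^w/\Fil^{w+1}\longrightarrow G^w:=\bigoplus_J\bigoplus_{u+c=w}\Gamma^u\otimes H_c(K^J,\delta),
\]
where $G^w$ has differential $\beta\pm\partial$. For $w=0$ this recovers the map $\cE\to G^0=M_P$.

\begin{lem}\label{lem:graded}
Let $w\geq1$.
\begin{enumerate}
\item Multiplication by $pw$ on $G^w$ is null-homotopic.
\item $H_i(G^w)=0$ for $i\leq 2w$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $M_e^J$ is a sum over $P_J$-orbits of spheres $L$. Since $p$ is odd, the stabilizer $P_L\leq P_J$ preserves the orientation, so the summand for $L$ is $A[P_J/P_L]$. Let $V=A^J$, and let $V_L\subset V$ be the preimage of $P_L\subset V/pV$. By Shapiro's lemma, the augmentation $A[P_J/P_L]\to A$ embeds $H_c(\Z^J;A[P_J/P_L])$ in $\Lambda^cV$, with image $\Lambda^cV_L$. The contribution of this orbit to $\bigoplus_wG^w$, with the differential $\beta$, is thus
\begin{equation}\label{eq:orbit}
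 \Gamma(V)\otimes\Lambda(V_L)\subset\Gamma(V)\otimes\Lambda(V),\qquad \beta=p\sum_i\frac{\partial}{\partial x_i}\theta_i.
\end{equation}

For (1), the operators $\iota_i$ anticommute with $\delta$, so $h=\sum_{i\in J}x_i\iota_i$ acts on $G^w$. It commutes with the maps which kill variables, and it changes the exterior degree by one. Hence it anticommutes with the term $\pm\partial$. On \eqref{eq:orbit} we compute
\[
 \beta h+h\beta=p\sum_i\Bigl(x_i\frac{\partial}{\partial x_i}+\theta_i\iota_i\Bigr),
\]
which is multiplication by $pw$ in weight $w$.

For (2), filter $G^w$ by $e$. It suffices to treat \eqref{eq:orbit}, shifted up by $e$. Let $r$ be the rank of $P_L$. A nontrivial element of $P_J$ moves every label in some block of $J$, and $L$ meets that block. So $P_L$ acts faithfully on $L$, and $e\geq2r$ by Proposition \ref{prop:Smith}.

The differential in \eqref{eq:orbit} does not depend on the basis of $V$. Choose a basis $y_1,y_2,\dots$ such that $V_L$ has basis $y_1,\dots,y_r,py_{r+1},\dots$. Then \eqref{eq:orbit} is a tensor product with one factor for each $y_i$. Each factor is $A$ in weight zero, and in weight $w'\geq1$ it is a complex $A\to A$ in degrees $2w'$ and $2w'-1$. The map is multiplication by $p$ for $i\leq r$, and an isomorphism for $i>r$. If $r=0$, the weight $w$ part is therefore acyclic. If $r\geq1$, its homology after the shift lies in degrees at least
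\[
 e+2w-r\geq2w+r\geq2w+1.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:upper}
If $p>n+1$ does not divide $b$, and $l<p^2$, then $v_p(D_l(F))\leq2k-1$.
\end{thm}

\begin{proof}
The filtration is finite in each degree, so Lemma \ref{lem:graded}(2) gives $H_{n-1}(\Fil^{2k})=0$. For $1\leq w\leq2k-1$ the integer $w$ is a unit in $A$, so $p$ kills $H_*(G^w)$ by Lemma \ref{lem:graded}(1). It follows that $p^{2k-1}$ kills the last group in the exact sequence
\[
 H_n(\cE)\to H_n(M_P)\to H_{n-1}(\Fil^1).
\]
Any cycle $\xi\in\cT^l_n$ lifts to $H_n(M_P)$, so $p^{2k-1}\xi$ lifts to $H_n(\cE)$. By Lemma \ref{lem:factor} we have $p^{2k-1}F(\xi)\in A$. The result follows from Lemma \ref{lem:cycles}.
\end{proof}

\section{Circle bundles and the lower bound}\label{sec:lower}

In this section we construct the spheres which force large denominators. Fix integers $q\geq3$ and $1\leq j<n$.

\subsection{A category for weighted projective space}
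Let $S\subset\C^n$ be the unit sphere, regarded as a principal $\R/\Z$-bundle over $Z=\C P^{n-1}$. Let $S_0\subset S$ and $Z_0\cong\C P^{j-1}$ be defined by $z_{j+1}=\dots=z_n=0$. The group $\Theta=(\mu_q)^j$ acts on the first $j$ coordinates.

Put $\rho_i=|z_i|^2$. Choose a $\Theta$-equivariant triangulation of $Z$ \cite{Illman} so fine that on each simplex:
\begin{enumerate}
\item[(a)] each $\rho_i$ varies by less than $1/(4n)$;
\item[(b)] if $\rho_i,\rho_{i'}\geq1/(4n)$ throughout the simplex, then $\arg(z_i/z_{i'})/2\pi$ varies by less than $1/4$.
\end{enumerate}
We take it to be a barycentric subdivision of an equivariant triangulation, so that the vertices of a simplex lie in different orbits. Then the stabilizer of a simplex fixes it pointwise. Also $Z_0$ is a subcomplex, being a component of the fixed set of the diagonal $\mu_q$. Write $S_\sigma\subset S$ for the preimage of a closed simplex $\sigma$.

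\begin{defn}
The objects of $\cN$ are the simplices of $Z$. A morphism $\sigma'\to\sigma$ is a map $S_{\sigma'}\to S_\sigma$ which is the restriction of an element of $\Theta$. Let $\cN_0$ be the full subcategory on the simplices of $Z_0$.
\end{defn}

The map $\hocolim S_\sigma\to\hocolim\sigma\simeq B\cN$ is a principal circle bundle. Let $\lambda$ be the associated complex line bundle, and let $t=c_1(\lambda)$.

\begin{lem}\label{lem:cohomology}
We have $H^*(B\cN;\Z)=\Z[t]/(q^jt^n)$ and $H^*(B\cN_0;\Z)=\Z[t]/(q^jt^j)$.
\end{lem}

\begin{proof}
The group $\Aut_\cN(\sigma)$ acts on $S_\sigma$ by constant rotations of the fibres, and hence freely. The diagram $\sigma\mapsto S_\sigma$ is built by attaching
\[
 \Hom(\sigma,-)\times_{\Aut(\sigma)}(S_\sigma,S_{\partial\sigma})
\]
for one $\sigma$ in each orbit, in order of dimension. So it is cofibrant, and its homotopy colimit is equivalent to its colimit $S/\Theta$. The equivalence commutes with the circle action. Therefore $B\cN$ is the Borel construction of the circle acting on $S/\Theta$.

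Now $S/\Theta$ is the unit sphere of the representation with $j$ weights equal to $q$ and $n-j$ weights equal to $1$. Its Euler class is $q^jt^n$, and the first formula follows from the Gysin sequence. The same argument applies to $S_0/\Theta$.
\end{proof}

\subsection{A family of spheres}
Let $Q_\sigma$ be the disc bundle associated to $S_\sigma$. We will make it a simple cell with about $jq$ facets.

First we give the $S_\sigma$ compatible affine structures. On the universal cover of each $S_\sigma$ we specify a class of \emph{affine sections}, forming a torsor under the affine functions on $\sigma$, compatibly with faces and with $\Theta$. This is done by induction over orbits of simplices. Points over the vertices of $\sigma$ determine affine sections over its proper faces, and we declare one continuous extension over $\sigma$ to be affine. The stabilizer of $\sigma$ acts by constant rotations, so it preserves the resulting class.

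Let $\rho_i'$ be a $\Theta$-invariant function which is affine on simplices, and whose values at the vertices are small perturbations of those of $\rho_i$. By (a) we may assume that $|\rho_i'-\rho_i|<1/(4n)$. Call $i$ a \emph{colour} of $\sigma$ if $\rho'_i$ is maximal among $\rho'_1,\dots,\rho'_n$ at some point of $\sigma$. At such a point $\rho_i>1/(2n)$, and so $\rho_i>1/(4n)$ throughout $\sigma$.

Put $c_i=q$ for $i\leq j$, and $c_i=3$ for $i>j$. If $i$ is a colour of $\sigma$, the condition $z_i^{c_i}\in\R_{>0}$ defines $c_i$ equally spaced sections of $S_\sigma$. Lift them to the universal cover. Over each vertex, shift them by a small amount depending only on $i$ and the orbit of the vertex. The affine sections with these vertex values give $c_i$ equally spaced sections of $S_\sigma$, which we call the \emph{$i$-cuts}.

A \emph{region} of colour $i$ is the set of points of $S_\sigma$ which lie in the closed strip between two given consecutive $i$-cuts, and over points where $\rho_i'$ is maximal. The regions cover $S_\sigma$, and they are compatible with the morphisms of $\cN$.

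The perturbations at the vertices of any one simplex are independent of each other. We may therefore choose them so that the following holds for every $\sigma$. If $r$ of the functions $\rho_i'$ are maximal at a point of $S_\sigma$, and cuts of $r'$ of these colours pass through the point, then the corresponding $r-1+r'$ affine equations on $S_\sigma$ are independent.

\begin{lem}\label{lem:simple}
The ball $Q_\sigma$ is a simple cell whose facets are the regions together with the balls $Q_{\sigma'}$, for $\sigma'$ a nonempty facet of $\sigma$. Its nerve $L_\sigma$ has at most $jq+5n$ vertices.
\end{lem}

\begin{proof}
An affine section identifies $Q_\sigma$ with the PL ball $\sigma\times D^2$, and $S_\sigma$ with $\sigma\times\R/\Z$. The intersections which involve no region are the balls $Q_{\sigma'}$ for faces $\sigma'$ of $\sigma$. These have the required dimension and boundary.

Each region lifts to a convex polytope in $\sigma\times\R$, of width at most $1/3$ in the $\R$-direction. By (b), the difference between two cuts varies by less than $1/3$ over $\sigma$. So a fixed lift of one region meets at most one lift of any other. Every nonempty intersection of facets which involves a region is thus a convex polytope.

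Consider a point of $S_\sigma$, and let $r$ and $r'$ be as above. By general position over the smallest face containing the point, the facets near it are pulled back along an affine surjection from the following model. The ambient space is the product of an orthant with $(\R^r/\R)\times\R^{r'}$, where the last two factors have coordinates $\rho_i'$ and $s_i$. The facets are the walls of the orthant, the sets $\{\rho_i'\text{ maximal}\}$ for the colours with no cut through the point, and the sets $\{\rho_i'\text{ maximal},\ \pm s_i\geq0\}$ for the others. In this model, any $u\geq1$ regions and $u'$ walls meet in a convex cone of codimension $u-1+u'$, whose boundary is the union of the smaller intersections. This proves that $Q_\sigma$ is a simple cell.

There are at most $jq+3n$ regions, and $\sigma$ has at most $2n-1$ facets.
\end{proof}

Let $\cV$ be the set of orbits of vertices of $Z$, and identify the vertices of $\sigma$ with a subset $\bar\sigma\subset\cV$. Label each facet $Q_{\sigma'}$ of $Q_\sigma$ by the element of $\bar\sigma\setminus\bar\sigma'$. A morphism $\sigma'\to\sigma$ then identifies $L_{\sigma'}$ with the link of the simplex $\bar\sigma\setminus\bar\sigma'$ of $L_\sigma$. For any closed combinatorial manifold $K$ we obtain a functor
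\[
 \Psi\colon\cN\times\Pi(K)\to\cS_m,\qquad
 (\sigma,\Delta)\mapsto\bigl((\cV\setminus\bar\sigma)\sqcup\Delta,\ L_\sigma*\lk\Delta\bigr),
\]
where $m=|\cV|+1+\dim K\geq n$.

\begin{lem}\label{lem:bundle}
The microbundle $\Psi^*\ft$ on $B\cN\times|K|$ is stably isomorphic to $\lambda\times TK$.
\end{lem}

\begin{proof}
Since $\widehat Q(L*L')=\widehat Q(L)\times\widehat Q(L')$, the diagram $U\circ\Psi$ is a product. The second factor contributes $TK$, by Example \ref{ex:manifold}.

For the first factor, there are face-preserving homeomorphisms $Q(L_\sigma)\cong Q_\sigma$, natural in $\cN$. They are constructed one orbit of faces at a time by coning. This is possible because the faces in $S_\sigma$ have trivial stabilizers in $\Aut(\sigma)$, while $Q_\sigma$ is equivariantly the cone on its boundary. The first factor is therefore the diagram
\[
 \sigma\mapsto(0,\infty)^{\cV\setminus\bar\sigma}\times\widehat Q_\sigma.
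\]
Remove the points $(x,u)\in\widehat Q_\sigma$ with $x\in S_\sigma$. What remains is a diagram of contractible open subsets, namely the open disc bundles of $\lambda$ over the manifolds
\[
 Y_\sigma=(0,\infty)^{\cV\setminus\bar\sigma}\times\widehat\sigma.
\]
Its tangent microbundle is the sum of $\lambda$ and the tangent microbundle of the diagram $Y$. The $Y_\sigma$ embed compatibly as open subsets of $\widehat\Sigma$, where $\Sigma$ is the simplex with vertex set $\cV$. Since $\widehat\Sigma$ is contractible, the tangent microbundle of $Y$ is trivial.
\end{proof}

\subsection{Divisibility of denominators}

\begin{thm}\label{thm:lower}
Let $d=d(F)$. There are positive integers $a$ and $C$, depending only on $F$, such that $q^j$ divides $a\den_l(f)$ whenever $f$ is a local formula for $F$, $q\geq3$, $1\leq j\leq2d-1$, and $l\geq jq+C$.
\end{thm}

\begin{proof}
Adding a complex line bundle with first Chern class $t$ replaces $p_i$ by $p_i+t^2p_{i-1}$. This turns $F$ into a polynomial $\sum_{i\leq d}F_i\,t^{2i}$. The coefficient $F_d$ is obtained from the monomials of $F$ with $d$ factors by replacing each $p_i$ with $p_{i-1}$, where $p_0=1$. Distinct such monomials remain distinct, so $F_d\neq0$.

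By the independence of Pontryagin numbers \cite[Section 16]{MilnorStasheff}, there is a closed oriented combinatorial manifold $K$ of dimension $n-4d$ with $\alpha=F_d[K]\neq0$. Let $a$ be the absolute value of the numerator of $\alpha$, and let $C$ be $5n$ plus the number of vertices of $K$. By Lemma \ref{lem:simple}, the functor $\Psi$ takes values in $\cS^l_m$.

Put $D=\den_l(f)$. Then $Df$ is an integral cocycle on $\cT^l$, and we may form the slant product
\[
 \gamma=\Psi^*\kappa^*(Df)/[K]\in H^{4d}(B\cN;\Z).
\]
By Proposition \ref{prop:tangent} and Lemma \ref{lem:bundle}, its rational image is $D\alpha\,t^{2d}$. Since $2d<n$, Lemma \ref{lem:cohomology} shows that $H^{4d}(B\cN;\Z)$ is infinite cyclic on $t^{2d}$. So $D\alpha$ is an integer, and $\gamma=D\alpha\,t^{2d}$ integrally.

On $\cN_0\times\Pi(K)$, the cells $Q(L_\sigma*\lk\Delta)$ have dimension at most
\[
 (2j-2)+2+(n-4d)\leq n-2.
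\]
By Remark \ref{rem:vanishing}, $\gamma$ restricts to zero on $B\cN_0$. But $t^{2d}$ has order exactly $q^j$ there, by Lemma \ref{lem:cohomology}. Hence $q^j$ divides $D\alpha$, and so it divides $aD$.
\end{proof}

\section{The growth rate}\label{sec:rate}

It remains to add up the contributions of the primes.

\begin{thm}\label{thm:rate}
Let $F\neq0$ have degree $4k$, and let $d=d(F)$. Then, as $l\to\infty$,
\[
 (h_{2d-1}+o(1))\,l\leq\log D_l(F)\leq(h_{2k-1}+o(1))\,l.
\]
\end{thm}

\begin{proof}
Let $\vartheta(x)=\sum_{p\leq x}\log p$. Theorem \ref{thm:lower} shows that every odd prime $p\nmid a$ satisfies
\[
 v_p(D_l(F))\geq\min\Bigl(\Bigl\lfloor\frac{l-C}{p}\Bigr\rfloor,\,2d-1\Bigr).
\]
For $l$ large, every prime $p>\sqrt{l+1}$ exceeds $n+1$ and is prime to $bb_0$. For these primes, Theorem \ref{thm:Gaifullin}(3), Lemma \ref{lem:cycles}, and Theorem \ref{thm:upper} give
\[
 v_p(D_l(F))\leq\min\Bigl(\Bigl\lfloor\frac{l+1}{p}\Bigr\rfloor,\,2k-1\Bigr).
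\]
By Proposition \ref{prop:single} and Lemma \ref{lem:cycles}, each smaller prime contributes $O(\log l)$ to $\log D_l(F)$, uniformly in $p$. Therefore
\[
 \sum_{j=1}^{2d-1}\vartheta\Bigl(\frac{l-C}{j}\Bigr)-O(1)\leq\log D_l(F)\leq
 \sum_{j=1}^{2k-1}\vartheta\Bigl(\frac{l+1}{j}\Bigr)+O(\sqrt l\,\log l).
\]
The prime number theorem, in the form $\vartheta(x)\sim x$, completes the proof.
\end{proof}

\begin{exmp}
The coefficient of $p_1^k$ in the Hirzebruch class $L_k$ is the coefficient of $x^{2k}$ in $x/\tanh x$. This is $2^{2k}B_{2k}/(2k)!$, which is nonzero. Thus $\log D_l(L_k)\sim h_{2k-1}\,l$. For local formulae computing the signature in dimensions $4$, $8$, and $12$, the optimal rates are $1$, $11/6$, and $137/60$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{Borel}
A.~Borel. \emph{Seminar on transformation groups}. Annals of Mathematics Studies 46, Princeton University Press, 1960.

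\bibitem{Cheeger}
J.~Cheeger. Spectral geometry of singular Riemannian spaces. \emph{J. Differential Geom.}, 18:575--657, 1983.

\bibitem{GGL}
A.~M. Gabrielov, I.~M. Gelfand, and M.~V. Losik. Combinatorial computation of characteristic classes. \emph{Funct. Anal. Appl.}, 9, 1975.

\bibitem{Gai04}
A.~A. Gaifullin. Local formulae for combinatorial Pontryagin classes. \emph{Izv. Math.}, 68(5):861--910, 2004. Numbering as in arXiv:math/0407035.

\bibitem{Gai05}
A.~A. Gaifullin. Computation of characteristic classes of a manifold from a triangulation of it. \emph{Russian Math. Surveys}, 60(4):615--644, 2005.

\bibitem{Gai10}
A.~A. Gaifullin. Configuration spaces, bistellar moves, and combinatorial formulae for the first Pontryagin class. \emph{Proc. Steklov Inst. Math.}, 268, 2010. arXiv:0912.3933.

\bibitem{GM}
I.~M. Gelfand and R.~D. MacPherson. A combinatorial formula for the Pontrjagin classes. \emph{Bull. Amer. Math. Soc.}, 26:304--309, 1992.

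\bibitem{HT}
S.~Halperin and D.~Toledo. Stiefel--Whitney homology classes. \emph{Ann. of Math. (2)}, 96:511--525, 1972.

\bibitem{Illman}
S.~Illman. Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group. \emph{Math. Ann.}, 233:199--220, 1978.

\bibitem{KS}
R.~C. Kirby and L.~C. Siebenmann. \emph{Foundational essays on topological manifolds, smoothings, and triangulations}. Annals of Mathematics Studies 88, Princeton University Press, 1977.

\bibitem{Kontsevich}
M.~Kontsevich. Intersection theory on the moduli space of curves and the matrix Airy function. \emph{Comm. Math. Phys.}, 147:1--23, 1992.

\bibitem{LR}
N.~Levitt and C.~Rourke. The existence of combinatorial formulae for characteristic classes. \emph{Trans. Amer. Math. Soc.}, 239:391--397, 1978.

\bibitem{Milnor}
J.~Milnor. Microbundles. I. \emph{Topology}, 3(suppl. 1):53--80, 1964.

\bibitem{MilnorStasheff}
J.~Milnor and J.~Stasheff. \emph{Characteristic classes}. Annals of Mathematics Studies 76, Princeton University Press, 1974.

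\bibitem{MnevSharygin}
N.~Mn\"ev and G.~Sharygin. On local combinatorial formulas for Chern classes of triangulated circle bundle. arXiv:1608.04708, 2016.

\bibitem{Smith}
P.~A. Smith. Permutable periodic transformations. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 30:105--108, 1944.

\bibitem{Whitney}
H.~Whitney. On the theory of sphere-bundles. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 26:148--153, 1940.

\end{thebibliography}

\end{document}
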